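\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cof}{\rightarrowtail}
\newcommand{\quo}{\twoheadrightarrow}
\newcommand{\tX}{\widetilde{X}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On generators for $K_1$ of a simplicial Waldhausen category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Zakharevich's theorem on generators and partial
  relations for $K_1$ of a simplicial Waldhausen category, under weaker
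  hypotheses.  The proof uses neither stable quadratic modules nor the group
  completion theorem, and it applies directly to $K_1$ of any assembler.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we give a short proof of Zakharevich's description \cite{ZakB} of
the elements of $K_1$ of a simplicial Waldhausen category.  That description was
developed for computations in the $K$-theory of assemblers \cite{ZakA}, which
lifts scissors congruence groups and the Grothendieck ring of varieties to
spectra.  The result we prove is the following.

\begin{maintheorem} \label{thm:A}
  Let $\E_\bullet$ be a simplicial Waldhausen category with strict coproducts in
  degrees at most $2$, such that the cofiber sequences of $\E_0$ split up to
  weak equivalence.  Each element of $K_1(\E_\bullet)$ is the class of a pair of
  weak equivalences
  \[B\sqcup d_1V \xleftarrow{\ f\ } A \xrightarrow{\ g\ } B\sqcup d_1W\]
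  in $\E_0$, where $V$ and $W$ are objects of $\E_1$ with $d_0V=d_0W$.  This
  class is zero when $(f,V)=(g,W)$, and it is additive under coproducts and
  under composition.
\end{maintheorem}

The hypotheses are spelled out in Definition~\ref{def:hyp} and the relations in
Theorem~\ref{thm:main}.  This is \cite[Theorem A]{ZakB}, including its
relations, with two assumptions removed: the monoid of objects of $\E_0$ need
not be free, and the splittings need not be compatible with one another.  The
same argument gives the main application, \cite[Theorem B]{ZakB}.

\begin{maintheorem} \label{thm:B}
  Let $\C$ be an assembler.  Each element of $K_1(\C)$ is the class $\{f,g\}$ of
  two parallel morphisms of $\W(\C)$.  We have $\{f,f\}=0$ and
  \[\{f,g\}+\{f',g'\}=\{f\sqcup f',g\sqcup g'\},\qquad
    \{f',g'\}+\{f,g\}=\{f'f,g'g\},\]
  the last whenever the composites are defined.
\end{maintheorem}

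The proof in \cite{ZakB} extends Muro and Tonks' stable quadratic module for the
$1$-type of a $K$-theory spectrum \cite{MT07,MT08} to the simplicial setting,
changes its presentation, and then computes in the resulting nonabelian group.
We do without a model of the $1$-type.  Our proof has two steps.  The Hurewicz
theorem, applied to the universal cover of $|wS_\bullet\E_\bullet|$, shows that
$K_1$ is generated by loops in $|w\E_\bullet|$.  Then we cut a loop into two
paths and run them side by side.  This shortens the loop, and changes its class
only by that of a symmetry $B\sqcup B\to B\sqcup B$.

Both steps have antecedents.  The first is a low-degree relative of the group
completion theorem \cite{MS76} and of the comparison between Segal's and
Waldhausen's $K$-theories (\cite[Section 1.8]{Wal85}; see also
\cite[Proposition 2.16]{MM}).  We prove it directly and use neither result.  The
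second is a form of the idea of collecting generators into a single coproduct,
which is used in \cite{MT08} and \cite{ZakB}; the identity with which we carry
it out is a variant of Whitehead's lemma.  Kupers, Lemann, Malkiewich, Miller
and Sroka \cite{KLMMS} have proved Theorem~\ref{thm:B} by applying the group
completion theorem to a groupoid of scissors congruences, and they show in
addition that its relations are complete.  Ng \cite{Ng} gives a presentation of
$K_1$ of varieties by way of the Gillet--Grayson construction.  Like
\cite{ZakB}, we make no claim of completeness here.

Section~\ref{sec:kth} fixes notation and describes the fundamental groupoid of
$|w\E_\bullet|$.  Section~\ref{sec:trace} explains how to shorten loops.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:K1} and Theorem~\ref{thm:B} in
Section~\ref{sec:asm}.  The argument with the universal cover, which both proofs
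use, is given in Section~\ref{sec:cover}.

\section{The $K$-theory of a simplicial Waldhausen category} \label{sec:kth}

In this section we recall the definition of $K_1(\E_\bullet)$, where
$\E_\bullet$ is a simplicial object in small Waldhausen categories and exact
functors.  We regard a bisimplicial set $X$ as a simplicial object
$[m]\mapsto X_m$ in simplicial sets.  The one associated to $\E_\bullet$ is
\[(X_m)_n = N_n\,wS_m\E_n.\]
Thus $X_0$ is a point, and $X_1$ is the diagonal of $N_\bullet w\E_\bullet$.  A
vertex of $X_2$ is a cofiber sequence $A\cof B\quo C$ in $\E_0$, and its faces
$d_0,d_1,d_2$ are $C,B,A$.

The realization $|X|$ is the first space of the spectrum $K(\E_\bullet)$.  This
is an $\Omega$-spectrum from that space on, by \cite[Section 1.5]{Wal85} and the
fact that looping commutes with the realization of levelwise connected spaces
\cite[Theorem 12.3]{May72}.  Hence
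\[K_1(\E_\bullet)=\pi_2|X|,\]
and $\pi_1|X|$ acts trivially on this group, as it does in any loop space.  We
need no other facts about $K$-theory.

\begin{definition} \label{def:hyp}
  We consider two conditions on $\E_\bullet$.
  \begin{itemize}
  \item[(C)] The categories $\E_0$, $\E_1$, $\E_2$ have chosen coproducts
    $\sqcup$, strictly associative and unital, which are preserved (along with
    their inclusions) by the face and degeneracy functors among them.
  \item[(S)] For each cofiber sequence $A\cof B\quo C$ in $\E_0$ there is a weak
    equivalence $C\sqcup A\to B$ commuting with the maps from $A$ and the maps
    to $C$.
  \end{itemize}
  We write $\tau_{A,B}\colon A\sqcup B\to B\sqcup A$ for the symmetry.
\end{definition}

The fundamental groupoid of a simplicial set has a generator
$e\colon d_1e\to d_0e$ for each edge $e$ and a relation $d_1t=d_0t\circ d_2t$
for each $2$-simplex $t$.  It depends only on the simplices of dimension at most
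$2$, and it commutes with finite products.

Let $\Pi$ be the fundamental groupoid of $X_1$.  Its objects are those of
$\E_0$.  An edge of $X_1$ is a weak equivalence $u\colon V\to V'$ in $\E_1$, and
runs from $d_1V$ to $d_0V'$.  Two kinds of edges will be enough.  A weak
equivalence $f$ in $\E_0$ gives the edge $s_0f$, whose class we again call $f$;
this defines a functor $w\E_0\to\Pi$.  An object $V$ of $\E_1$ gives the edge
$1_V$, whose class we call
\[[V]\colon d_1V\to d_0V.\]

\begin{lemma} \label{lem:Pi}
  The morphisms $f$ and $[V]$ generate the groupoid $\Pi$.  If
  \textup{(C)} holds, then $\sqcup$ and $\tau$ extend from $w\E_0$ to a
  symmetric monoidal structure on $\Pi$ in which $[V]\sqcup[V']=[V\sqcup V']$.
\end{lemma}

\begin{proof}
  For an edge $u\colon V\to V'$, the $2$-simplices
  \[s_0V\xrightarrow{s_0u}s_0V'\xrightarrow{1}s_0V' \qquad\text{and}\qquad
    s_1V\xrightarrow{1}s_1V\xrightarrow{s_1u}s_1V'\]
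  of $X_1$ give the relations
  \begin{equation} \label{eq:square}
    [V']\circ d_1u \;=\; u \;=\; d_0u\circ[V].
  \end{equation}
  This proves the first statement.  By (C), $\sqcup$ is a map
  $X_1\times X_1\to X_1$ in dimensions at most $2$, so it induces an associative
  and unital functor $\Pi\times\Pi\to\Pi$ with the stated values.  The groupoid
  $\Pi\times\Pi$ is generated by the pairs $(f,f')$ and $([V],[V'])$, since
  identities are of both kinds.  The symmetry is natural for $(f,f')$ because it
  is natural in $\E_0$, and for $([V],[V'])$ by \eqref{eq:square} with
  $u=\tau_{V,V'}$.  Its coherence identities already hold in $w\E_0$.
\end{proof}

\section{Traces on a symmetric monoidal groupoid} \label{sec:trace}

In this section $(\Pi,\sqcup,\tau)$ is any small symmetric monoidal groupoid.

\begin{definition}
  A \textsl{trace} on $\Pi$ is a function $c$ from the automorphisms in $\Pi$ to
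  an abelian group, such that
  \begin{itemize}
  \item[(T1)] $c(\alpha\beta)=c(\alpha)+c(\beta)$ for automorphisms
    $\alpha,\beta$ of the same object,
  \item[(T2)] $c(vu)=c(uv)$ for $u\colon A\to B$ and $v\colon B\to A$, and
  \item[(T3)] $c(\alpha\sqcup\beta)=c(\alpha)+c(\beta)$ for all automorphisms
    $\alpha,\beta$.
  \end{itemize}
  For parallel morphisms $p,q\colon A\to B$ we set $\{p,q\}=c(p^{-1}q)$.
\end{definition}

\begin{lemma} \label{lem:rel}
  Whenever the terms are defined,
  \[\{p,p\}=0,\qquad \{p\sqcup p',q\sqcup q'\}=\{p,q\}+\{p',q'\},\qquad
    \{p'p,q'q\}=\{p',q'\}+\{p,q\}.\]
\end{lemma}

\begin{proof}
  The first relation follows from (T1) and the second from (T3).  For the third,
  (T2) and (T1) give
  \[c(p^{-1}p'^{-1}q'q)=c(p'^{-1}q'qp^{-1})=c(p'^{-1}q')+c(qp^{-1})
    =c(p'^{-1}q')+c(p^{-1}q).\qedhere\]
\end{proof}

\begin{lemma} \label{lem:short}
  Let $\Sigma$ be a set of morphisms which generates the groupoid $\Pi$,
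  contains the identities, and is closed under $\sqcup$ and under precomposition
  with the symmetries $\tau_{A,B}$.  Then the elements $\{p,q\}$, for parallel
  $p,q\in\Sigma$, form a subgroup $H$ which contains every value of $c$.
\end{lemma}

\begin{proof}
  The set $H$ is a subgroup by Lemma~\ref{lem:rel} and because
  $\{q,p\}=-\{p,q\}$.  Say that a morphism \textsl{has length $n$} if it can be
  written as a composite of $n$ morphisms of the form $p^{-1}q$, where
  $p,q\in\Sigma$ have the same target.  As $\Sigma$ generates and contains the
  identities, every morphism has length $n$ for some $n\geq1$, and then also for
  all larger $n$.  The morphisms of length $n$ are closed under $\sqcup$, which
  can be computed factor by factor, and under precomposition with symmetries.

  Let $\alpha$ be an automorphism of $A$ of length $n$.  We show by induction
  that $c(\alpha)\in H$; for $n=1$ this is the definition of $H$.  If $n>1$,
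  write $\alpha=vu$, where $u\colon A\to B$ and $v\colon B\to A$ have length
  $n-1$.  Then the automorphism
  \[\beta=(v\sqcup u)\,\tau_{A,B}=(v\sqcup 1_B)\,\tau_{B,B}\,(u\sqcup 1_B)\]
  of $A\sqcup B$ has length $n-1$.  The second expression for $\beta$ comes from
  the naturality of $\tau$, and it gives
  \[c(\beta)=c\big(\tau_{B,B}\,(uv\sqcup 1_B)\big)=c(\tau_{B,B})+c(\alpha).\]
  Now $c(\beta)\in H$ by induction and $c(\tau_{B,B})=\{1,\tau_{B,B}\}\in H$, so
  $c(\alpha)\in H$.
\end{proof}

\section{$K_1$ of a simplicial Waldhausen category} \label{sec:K1}

In this section we construct a trace whose values generate $K_1(\E_\bullet)$,
and deduce Theorem~\ref{thm:A}.

\begin{definition} \label{def:c}
  Let $X$ be a bisimplicial set such that $X_0$ is a point and $\pi_1|X|$ acts
  trivially on $\pi_2|X|$.  A loop $\gamma$ in $|X_1|$ gives a map
  \[\Delta^1\times S^1\xrightarrow{1\times\gamma}\Delta^1\times|X_1|
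    \longrightarrow|X|\]
  which is constant on both ends of the cylinder, and therefore a map
  $S^2\to|X|$.  We write $c(\gamma)\in\pi_2|X|$ for its class.
\end{definition}

\begin{proposition} \label{prop:loops}
  Let $X$ be as in Definition~\ref{def:c}.  Suppose that $P=\pi_0X_1$ has the
  structure of a commutative monoid, and that
  \begin{enumerate}
  \item[(a)] $d_1=d_0+d_2$ as maps $\pi_0X_2\to P$, and
  \item[(b)] the map $\pi_0X_m\to P^m$ sending $x$ to its consecutive edges
    $(x_{01},\ldots,x_{m-1,m})$ is bijective for $m=2$ and surjective for $m=3$.
  \end{enumerate}
  Then $c$ induces a surjective homomorphism $c\colon H_1(X_1)\to\pi_2|X|$, and
  $cd_1=cd_0+cd_2$ on $H_1(X_2)$.
\end{proposition}

The proof, which is independent of the rest of the paper, is in
Section~\ref{sec:cover}.  For the remainder of this section $\E_\bullet$
satisfies (C) and (S), and $X$ and $\Pi$ are as in Section~\ref{sec:kth}.

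\begin{lemma} \label{lem:trace}
  The function $c$ is a trace on $\Pi$, and its values generate
  $K_1(\E_\bullet)$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:Pi}, $P=\pi_0X_1$ is a commutative monoid under $\sqcup$.
  By (C), the formula
  \[\sigma(C,A)=(A\cof C\sqcup A\quo C)\]
  defines a map $\sigma\colon X_1\times X_1\to X_2$ in dimensions at most $2$,
  with $(d_0,d_2)\sigma=1$ and $d_1\sigma=\sqcup$.  By (S), every vertex of
  $X_2$ is joined by an edge to one in the image of $\sigma$.  So $\sigma$
  induces a bijection $P^2\to\pi_0X_2$ inverse to $(d_0,d_2)$.  This gives (a),
  and (b) for $m=2$.  The filtrations
  $A\cof B\sqcup A\cof C\sqcup B\sqcup A$, with their evident quotients, give
  (b) for $m=3$.  Thus Proposition~\ref{prop:loops} applies.

  Properties (T1) and (T2) hold because they hold for the homology classes of
  loops.  For (T3), view $(\alpha,\beta)$ as an edge loop in $X_1\times X_1$ and
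  evaluate $cd_1=cd_0+cd_2$ on its image under $\sigma$.  Finally, the values of
  $c$ generate $\pi_2|X|$ because loops generate $H_1(X_1)$.
\end{proof}

\begin{definition} \label{def:symbol}
  For an object $V$ of $\E_1$ and a weak equivalence
  $f\colon A\to B\sqcup d_1V$ in $\E_0$, let
  \[f_V=(1_B\sqcup[V])\circ f\colon A\longrightarrow B\sqcup d_0V\]
  in $\Pi$.  If $g\colon A\to B\sqcup d_1W$ is another such weak equivalence and
  $d_0V=d_0W$, then $f_V$ and $g_W$ are parallel, and we obtain an element
  $\{f_V,g_W\}$ of $K_1(\E_\bullet)$.  We call it a \textsl{symbol from $A$ to
    $B$}.

  Given also $f'\colon A'\to B'\sqcup d_1V'$, we form
  $(f\sqcup f')_{V\sqcup V'}$ and, if $A'=B$, $(f'f)_{V\sqcup V'}$ after putting
  the summands in order.  That is, we use the weak equivalences
  \begin{align*}
    (1_B\sqcup\tau_{d_1V,B'}\sqcup 1_{d_1V'})(f\sqcup f')&\colon
      A\sqcup A'\longrightarrow B\sqcup B'\sqcup d_1(V\sqcup V'),\\
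    (1_{B'}\sqcup\tau_{d_1V',d_1V})(f'\sqcup 1_{d_1V})f&\colon
      A\longrightarrow B'\sqcup d_1(V\sqcup V').
  \end{align*}
\end{definition}

\begin{remark}
  These are the symbols of \cite[Section 3]{ZakB}, written additively.  Indeed,
  the sphere $\{f_V,g_W\}$ is made of the four cells $\Delta^1\times e$, where
  $e$ is one of the edges $f$, $[s_0B\sqcup V]$, $[s_0B\sqcup W]$, $g$.  The
  symbol in \cite{ZakB} is the corresponding word $[f]^{-1}[V]^{-1}[W][g]$ in
  the cells of $|X|$, in a model where $[s_0B\sqcup V]=[V]$.  The choice of an
  orientation of the sphere does not affect any of our statements.
\end{remark}

\begin{theorem} \label{thm:main}
  If $\E_\bullet$ satisfies \textup{(C)} and \textup{(S)}, then every element of
  $K_1(\E_\bullet)$ is a symbol.  For a symbol $\{f_V,g_W\}$ from $A$ to $B$ and
  a symbol $\{f'_{V'},g'_{W'}\}$ from $A'$ to $B'$ we have
  \begin{align*}
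    \{f_V,f_V\}&=0,\\
    \{f_V,g_W\}+\{f'_{V'},g'_{W'}\}
      &=\{(f\sqcup f')_{V\sqcup V'},\,(g\sqcup g')_{W\sqcup W'}\},\\
    \{f'_{V'},g'_{W'}\}+\{f_V,g_W\}
      &=\{(f'f)_{V\sqcup V'},\,(g'g)_{W\sqcup W'}\}\qquad\text{if }A'=B.
  \end{align*}
\end{theorem}

\begin{proof}
  Let $\Sigma$ be the set of morphisms $[V]\circ f$ of $\Pi$; these are the
  morphisms $f_V$ with $B=0$.  It contains each $[V]$, and it contains each $f$
  because $[s_0C]=1_C$.  Hence it contains the identities and generates $\Pi$.
  It is closed under precomposition with symmetries, which are weak equivalences
  of $\E_0$.  It is closed under $\sqcup$ because
  \[([V]\circ f)\sqcup([V']\circ f')=[V\sqcup V']\circ(f\sqcup f').\]
  By Lemmas~\ref{lem:short} and~\ref{lem:trace}, every element of
  $K_1(\E_\bullet)$ is $\{[V]\circ f,[W]\circ g\}$ for two parallel members of
  $\Sigma$.  The equality of their targets says that $d_0V=d_0W$, so this is a
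  symbol.

  For the relations, the functoriality of $\sqcup$ and the naturality of $\tau$
  in $\Pi$ give
  \begin{align*}
    (f\sqcup f')_{V\sqcup V'}
      &=(1_B\sqcup\tau_{d_0V,B'}\sqcup 1_{d_0V'})\circ(f_V\sqcup f'_{V'}),\\
    (f'f)_{V\sqcup V'}
      &=(1_{B'}\sqcup\tau_{d_0V',d_0V})\circ(f'_{V'}\sqcup 1_{d_0V})\circ f_V.
  \end{align*}
  The formulas for $g$ and $g'$ involve the same symmetries and identities,
  since $d_0V=d_0W$ and $d_0V'=d_0W'$.  All three relations now follow from
  Lemma~\ref{lem:rel}.
\end{proof}

\section{Application: $K_1$ of an assembler} \label{sec:asm}

In \cite{ZakB}, Theorem~\ref{thm:B} is obtained by building a Waldhausen
category from an assembler with pullbacks and comparing the two $K$-theories.
Our argument can be applied to the assembler itself.

We recall the definitions from \cite{ZakA}.  An \textsl{assembler} $\C$ is a
small Grothendieck site in which all morphisms are monic, there is an initial
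object covered by the empty family, and any two finite disjoint covering
families of an object have a common refinement of the same kind.  The objects of
$\W(\C)$ are the finite families $\{A_i\}_{i\in I}$ of noninitial objects.  A
morphism $\{A_i\}_{i\in I}\to\{B_j\}_{j\in J}$ consists of a function
$\phi\colon I\to J$ and morphisms $A_i\to B_{\phi(i)}$ which form a disjoint
covering family of each $B_j$.  Disjoint union of families makes $\W(\C)$
symmetric monoidal.

Let $\W_m$ be the category of such families in which each index carries one of
the colors $1,\ldots,m$, with the morphisms that preserve colors.  This is $\W$
of the wedge of $m$ copies of $\C$.  Sorting by color is an equivalence
$\W_m\to\W(\C)^m$, and $K(\C)$ is the spectrum of the special $\Gamma$-space
$m\mapsto N\W_m$.  Its first space is $|X|$, where $X_m=N\W_m$; on $\W_2$ the
faces $d_0$ and $d_2$ each keep one color, and $d_1$ forgets the colors.  The
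spectrum of a special $\Gamma$-space is an $\Omega$-spectrum from its first
space on \cite[Proposition 1.4]{Seg74}, so again $K_1(\C)=\pi_2|X|$ and
$\pi_1|X|$ acts trivially.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  The set $P=\pi_0N\W(\C)$ is a commutative monoid under $\sqcup$.  The
  equivalences $\W_m\simeq\W(\C)^m$ give condition (b) of
  Proposition~\ref{prop:loops}.  For $m=2$ they identify $d_0$ and $d_2$ with
  the projections and $d_1$ with $\sqcup$, which gives (a).  As in
  Lemma~\ref{lem:trace}, the proposition then says that $c$ is a trace on the
  fundamental groupoid of $N\W(\C)$ whose values generate $K_1(\C)$.  Apply
  Lemmas~\ref{lem:rel} and~\ref{lem:short}, taking for $\Sigma$ the images of
  the morphisms of $\W(\C)$.
\end{proof}

\section{Passing to the universal cover} \label{sec:cover}

It remains to prove Proposition~\ref{prop:loops}.  Besides the Hurewicz theorem,
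we use two standard facts.  A bisimplicial set $Y$ has a first quadrant spectral
sequence
\[E^1_{pq}=H_q(Y_p)\Longrightarrow H_{p+q}|Y|,\qquad
  d^1=\textstyle\sum_i(-1)^id_i,\]
coming from the filtration by $p$ \cite[Section 5]{Seg68}, and the nerve of a
filtered category is contractible \cite[Section 1]{Qui73}.

\begin{proof}[Proof of Proposition~\ref{prop:loops}]
  Condition (a), applied to the class $s_0(0)\in\pi_0X_2$, shows that the
  basepoint of $X_1$ lies in the component $0\in P$.  It follows from this and
  (a) that the maps in (b) form a simplicial map from $\pi_0X_\bullet$ to the
  nerve of $P$.

  The space $|X|$ has a single $0$-cell.  Its $1$-cells come from the vertices
  of $X_1$, and its $2$-cells from the edges of $X_1$ and the vertices of $X_2$.
  So $G=\pi_1|X|$ is generated by $\pi_0X_1$, with a relation
  $d_1x=d_2x\cdot d_0x$ for each $x\in\pi_0X_2$.  By (a) and (b), $G$ is the
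  Grothendieck group of $P$.  The universal cover of $|X|$ is the realization of
  \[\tX_m=G\times X_m,\qquad d_0(g,x)=(g+x_{01},\,d_0x),\]
  where the other structure maps act on $x$ alone and the deck transformations
  translate $g$.  By the Hurewicz theorem $H_2|\tX|\cong\pi_2|X|$, and by
  hypothesis the deck transformations act trivially on this group.

  Consider the spectral sequence of $\tX$.  Since $\tX_0=G$ is discrete,
  $E^1_{0q}=0$ for $q>0$.  We claim that also $E^2_{20}=0$.  Let $T$ be the
  category whose objects are the elements of $G$, with one morphism $g\to g+a$
  for each $a\in P$.  Then $N_mT=G\times P^m$, and by (b) the simplicial map
  $\pi_0\tX_\bullet\to NT$ is bijective in degrees at most $2$ and surjective in
  degree $3$.  Therefore
  \[E^2_{20}=H_2(\pi_0\tX_\bullet)\cong H_2(NT).\]
  But $T$ is filtered, by the construction of the Grothendieck group: for any
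  $g,h\in G$ there are $a,b\in P$ with $g+a=h+b$, and if $a,b\in P$ have the
  same image in $G$ then $a+k=b+k$ for some $k\in P$.  So $H_2(NT)=0$, as
  claimed.

  It follows that all of $E^1_{11}$ consists of permanent cycles and that
  $H_2|\tX|=E^\infty_{11}$.  We obtain a surjection
  \[\varepsilon\colon H_1(G\times X_1)=E^1_{11}\longrightarrow
    H_2|\tX|\cong\pi_2|X|\]
  which vanishes on the image of $d^1=d_0-d_1+d_2$.  By the construction of the
  spectral sequence, $\varepsilon$ takes a loop $\{g\}\times\gamma$ to the class
  of $\Delta^1\times(\{g\}\times\gamma)$, which is a lift to $|\tX|$ of the
  sphere in Definition~\ref{def:c}.  Since the deck transformations act
  trivially, this class is $c(\gamma)$ for every $g$.  Hence $\varepsilon$
  factors through the projection $H_1(G\times X_1)\to H_1(X_1)$, and the
  resulting surjective homomorphism is $c$.  The projection $\tX\to X$ commutes
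  with faces and maps $H_1(\tX_2)$ onto $H_1(X_2)$, so $c(d_0-d_1+d_2)=0$.
\end{proof}

\end{document}
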